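\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,slashed}
\newcommand{\cT}{{\cal T}}\newcommand{\cB}{{\cal B}}
\newcommand{\cX}{{\cal X}}\newcommand{\cY}{{\cal Y}}
\newcommand{\cD}{{\cal D}}\newcommand{\cK}{{\cal K}}
\newcommand{\cN}{{\cal N}}\newcommand{\cF}{{\cal F}}
\newcommand{\zb}{\bar\zeta}\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{{\rm tr}}\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Li}{{\rm Li}_2}
\newcommand{\swap}{(\zeta\leftrightarrow\bar\zeta)}

\begin{document}

\title{Isolating the Higgs self-coupling with a hard jet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Higgs pair production in gluon fusion is dominated by box graphs, which do
not involve the Higgs self-coupling. We show that a sufficiently hard recoil
reverses this hierarchy at every fixed dihiggs mass. We derive the one-loop
amplitudes for $hh+$jet production in all partonic channels at leading power
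in $1/p_T$, keeping the exact dependence on the top, Higgs and dihiggs masses.
The self-coupling amplitude contains $\ln^2(p_T^2/m_t^2)$, whereas the boxes
and pentagons contain only a single logarithm. The ratio of the $hh+$jet and
$h+$jet cross sections therefore tends to a tree-level quantity proportional
to $\lambda^2$, which does not depend on $m_t$, $\alpha_s$ or the parton
densities. An exact evaluation of the $qg$ channel at the dihiggs threshold
shows that the self-coupling amplitude is already four times the box amplitude
at a momentum transfer of 1~TeV.
\end{abstract}

\maketitle

\section{Introduction}

ATLAS and CMS have combined their Run~2 searches for Higgs pairs~\cite{comb}.
They expect to measure the trilinear Higgs coupling to $-26\%/+29\%$ at the
high-luminosity LHC~\cite{hllhc}. We parametrize the potential as
\begin{equation}
 V(h)=\frac{m_h^2}{2}h^2+\kappa\,\frac{m_h^2}{2v}h^3
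      +\kappa_4\,\frac{m_h^2}{8v^2}h^4\,,
\end{equation}
so that $\kappa=\lambda/\lambda_{\rm SM}$. One obstacle to the measurement is
that $\kappa$ enters $gg\to hh$ only through the triangle graph. This graph
cancels against the boxes at threshold and decouples at large dihiggs
mass~\cite{GvdB}.

Dolan, Englert and Spannowsky proposed to let the pair recoil against a jet,
which gives boosted Higgs bosons at small invariant mass~\cite{DES}. The idea
has since been developed for a 100~TeV collider~\cite{Banerjee,Chai}. In the
samples of Refs.~\cite{DES,Banerjee} the $\kappa$-independent graphs still
dominate. The $hh+j$ cross sections of Ref.~\cite{DES} are 6.45, 3.24 and
1.81~fb for $\kappa=0,1,2$, so that $d\ln\sigma/d\ln\kappa\simeq-0.7$ in the
Standard Model. The boosted $b\bar b\tau\tau$ selection of
Ref.~\cite{Banerjee} gives about $-0.3$. The exact one-loop amplitudes are
known as sums of scalar integrals up to pentagons~\cite{CDE}. To our knowledge,
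their limit at large recoil has not been derived, and it has not been
established how far a jet can enhance the self-coupling contribution.

The goal of this paper is to settle this question at leading order in
$\alpha_s$, the order used in Refs.~\cite{DES,Banerjee,Chai}. We obtain the
limit in closed form, Eq.~(\ref{eq:main}). It shows that at fixed dihiggs mass
the boxes decouple and $d\ln\sigma/d\ln\kappa\to+2$. This is a statement about
the signal. We do not give a new detector-level projection.

Our treatment of the collinear region follows the factorization of
$q\bar q\to hg$ by Braaten, Zhang and Zhang~\cite{BZZ}. The function that
replaces their distribution amplitude is a generalized distribution amplitude
of the kind introduced for pion pairs~\cite{Diehl} and computed perturbatively
for photon pairs~\cite{ElBeiyad}. The momentum regions of wide-angle $gg\to hh$
were analysed in Ref.~\cite{JJSU}.

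We derive the amplitudes in Sec.~\ref{sec:amp}. In Sec.~\ref{sec:sens} we
discuss the cross section, the onset of the limit and the extension to more
Higgs bosons. We conclude in Sec.~\ref{sec:sum}.

\section{Higgs pair production at large recoil}
\label{sec:amp}

\subsection{General remarks}

We keep the top loop only and write $m=m_t$. The Higgs momenta are $p_1,p_2$,
with $P=p_1+p_2$ and $P^2=M^2$. Their energy fractions are $\zeta$ and
$\zb=1-\zeta$. We take $Q\sim p_T\to\infty$ at fixed scattering angle and fixed
$m,m_h,M,\zeta$. ``Leading power'' means up to relative corrections of order
$1/Q$ times logarithms.

Up to a common coupling and colour factor, the helicity amplitudes are
\begin{equation}
 \label{eq:def}
 A_{hhj}=\frac{m^2}{v^2}\,\cN\left[\kappa\,r\,\cT(M^2)+\cB\right],\qquad
 A_{hj}=\frac{m^2}{v}\,\cN\,\cT(m_h^2),\qquad
 r(M^2)=\frac{3m_h^2}{M^2-m_h^2}\,.
\end{equation}
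Here $\cB$ collects all graphs with two Yukawa vertices, which we call boxes.
All momenta are incoming, and there are two cases.
\begin{itemize}
\item In the $q\bar q$ and $qg$ channels the quark line supplies a gluon field
$j^\mu$ of virtuality $s$, equal to $\hat s$ or $\hat t$. The real gluon has
momentum $k$ and polarization $\ve$, with $\ve\cdot P=0$. We set
$\cN_q=4j\cdot\ve$.
\item In the $gg$ channel we give the coefficient of
$\tr(T^{a_1}T^{a_2}T^{a_3})$ for helicities $1^+2^+3^-$. We define
$S_1=t=(k_2+k_3)^2$, $S_2=u=(k_1+k_3)^2$, $S_3=s=(k_1+k_2)^2$ and
$(\eta_1,\eta_2,\eta_3)=(-1,-1,1)$. We set $\cN_g=-4\rho/(tu)$ with
$2\rho^2=stu$. The other mixed helicities follow from permutations and parity.
\end{itemize}
With $\bar x=1-x$ and $L_a=\ln(-a/m^2-i0)$, let
\begin{equation}
 \phi_a(x)=\ln\Big(1-x\bar x\frac{a}{m^2}-i0\Big),\qquad
 f(a)=\int_0^1\frac{dx}{x}\,\phi_a(x),\qquad
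 \tau(a)=-\int_0^1dx\,\frac{(2x-1)^2}{2x\bar x}\,\phi_a(x)\,.
\end{equation}
For $|a|\gg m^2$ one has $f(a)\to L_a^2/2$.

The form factors $\cT$ are known exactly~\cite{EHSV,BG}. At leading power they
reduce to
\begin{equation}
 \label{eq:T}
 \cT_q=f(s)+R_q+\tau(M^2),\qquad
 \cT_g=\sum_l\Big(\frac{2s}{S_l}-\eta_l\Big)f(S_l)-\Lambda_0+R_g+w\,\tau(M^2),
\end{equation}
where $w=2s\sum_l1/S_l=2-2s^2/(tu)$ and
\begin{align}
 R_q&=6-2L_s\,,\qquad \Lambda_0=(L_s-L_t)(L_s-L_u)+\frac{\pi^2}{2}\,,\\
 R_g&=6w+\frac{4(s-t)u}{st}L_t+\frac{4(s-u)t}{su}L_u
      -\frac{2tu}{s^2}\left[(L_t-L_u)^2+\pi^2\right].
\end{align}
The normalization is such that the exact form factors at $M=0$ tend to
$-s/(3m^2)$ and $-2s/(3m^2)$ for a heavy top. For quarks we put $w=1$. For three
equal gluon helicities $\cT$ is power suppressed, and we put $w=0$. With
$L=\ln(p_T^2/m^2)$,
\begin{equation}
 \label{eq:Tlog}
 \cT=\tfrac12\,\omega L^2+{\cal O}(L),\qquad \omega_q=1,\quad\omega_g=1+w\,.
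\end{equation}
In the physical regions $s^2/(tu)$ is either negative or at least 4, so
$|\omega_g|\geq3$.

To compute $\cB$ we use the second-order form of the fermion
determinant~\cite{Morgan}. Let $\Pi$ be the covariant momentum,
$F_{\mu\nu}=[\Pi_\mu,\Pi_\nu]$, $\cF=\frac12\gamma^\mu\gamma^\nu F_{\mu\nu}$
and $G=(\Pi^2+\cF-m^2)^{-1}$. With $y=m/v$, the effective action is
$-\frac i2\Tr\ln\big(G^{-1}-2myh-y^2h^2+y[\slashed\Pi,h]\big)$. Expanding it
to second order in $h$ gives the exact relations
\begin{equation}
 \label{eq:split}
 \begin{gathered}
 \cB=\cT(M^2)+2m^2\cY+\cX\,,\\
 \cN\cT=\Tr[Gh_1h_2],\qquad \cN\cY=\Tr[Gh_1Gh_2],\qquad
 \cN\cX=\tfrac12\Tr[G\slashed p_1h_1G\slashed p_2h_2]\,.
 \end{gathered}
\end{equation}
The $h_i$ are plane waves, and the loop measure is
$\int_\ell=\int d^d\ell/(i\pi^{d/2})$ with $d=4-2\epsilon$. A gluon enters
$G^{-1}$ through the vertex $U=2\ell\cdot\ve+\slashed k\slashed\ve$, and there
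is the usual seagull. For a heavy top
$\Tr\,G\to2F_{\mu\nu}F^{\mu\nu}/(3m^2)$~\cite{SVVZ}, which fixes the factors
$\cN$. In the quark channels $F_{\mu\nu}F^{\mu\nu}=-2s\,j\cdot\ve$ at $M=0$,
and this gives $\cN_q$.

\subsection{Parton-level considerations}
\label{sec:count}

We use the expansion by regions~\cite{BS} on the ordinary Dirac graphs. Let
$\mu$ stand for any of $m,m_h,M$. Without couplings, a graph with $N\geq2$
Yukawa vertices has mass dimension $1-N$. Colour forbids attaching the loop
through a single gluon, so every gluon propagator is hard. The regions scale as
follows.
\begin{itemize}
\item \emph{Hard.} This region is of order $Q^{1-N}$, and its leading term is
independent of all masses.
\item \emph{Collinear to $P$}, with $N'$ Yukawa vertices on the collinear arc.
The measure gives $\mu^4$ and the denominators give $\mu^{-2N'-2}$. By boost
invariance the numerator is at most $Q\mu^{N'}$. The rest of the graph is a
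tree of order $Q^{N'-N-2}$. The total is $\mu^{2-N'}Q^{N'-N-1}$.
\item \emph{Collinear to a gluon.} The counting is that of $N'=1$, which gives
$\mu Q^{-N}$.
\item \emph{Soft.} The soft line and the measure give $\mu^3$. On its two sides
are chains of $n_1$ and $n_2$ propagators of virtuality $Q\mu$, with
$n_1+n_2\leq N+1$. The large parts of adjacent numerators multiply to zero, so
a chain is at most
$Q^{-\lfloor n_i/2\rfloor}\mu^{-\lceil n_i/2\rceil}$. The rest of the graph is
of order $Q^{n_1+n_2-N-2}$. Reaching $1/Q$ would require $n_1+n_2=N+1$ and
$n_i\leq1$, that is $N=1$.
\end{itemize}
For $N=2$, only the hard region and the $P$-collinear region with $N'=2$
contribute at the leading order $1/Q$. The soft quarks behind the double
logarithm of $\cT$ are absent from $\cB$.

It also follows that $m_h$ and $M$ enter only through the collinear region. We
can therefore first compute $\cB$ for $m_h=M=0$, where $m$ regulates all
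singularities, and restore the masses afterwards.

\subsection{Massless collinear pairs}

Here $P^2=0$, $p_1=\zeta P$ and $p_2=\zb P$, and we compute $\cX$. Since
$\slashed P^2=0$, each of the two arcs between the Higgs vertices must contain
an $\cF$. We use
\begin{equation}
 \label{eq:trace}
 \tr[\slashed P\cF\slashed P\cF']=8\,(P^\mu F_{\mu\nu})(P_\sigma F'^{\sigma\nu}).
\end{equation}
Let $D_0(a,b;c)$ be the scalar box with invariants $a,b$, three light-like legs
and one leg of virtuality $c$, and let $\cD=\frac12abD_0$. The box is a sum of
triangles and a six-dimensional box, and the latter is finite for
$m\to0$~\cite{BDK}. At leading power this gives
\begin{equation}
 \label{eq:box}
 \begin{split}
 \cD(a,b;c)&=f(a)+f(b)-f(c)-\Lambda(a,b;c),\\
 \Lambda(a,b;c)&=\Li\Big(1-\frac ca\Big)+\Li\Big(1-\frac cb\Big)
        +\frac12\ln^2\frac ab+\frac{\pi^2}{6}\,.
 \end{split}
\end{equation}
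Note that $\Lambda=0$ for $c=a+b$. We abbreviate
\begin{equation}
 \Delta(a)=f(\zeta a)+f(\zb a)-2f(a)\;\to\;
 L_a\ln(\zeta\zb)+\tfrac12\left(\ln^2\zeta+\ln^2\zb\right).
\end{equation}

\subsubsection{$q\bar q\to hhg$ and $qg\to hhq$}

Each arc carries one gluon, in two possible ways, and the trace
(\ref{eq:trace}) equals $-2s^2j\cdot\ve$. Hence
\begin{equation}
 \label{eq:Xq}
 \cX_q=-\cD(\zeta s,\zb s;s)=-f(s)-\Delta(s)\,.
\end{equation}

\subsubsection{$gg\to hhg$}

Now $S_l=2P\cdot k_l$ and $s+t+u=0$. Let $(i,j,l)$ be a cyclic permutation of
$(1,2,3)$, and choose $\ve_i\cdot P=0$. Then
$\ve_i\cdot k_j=\ve_i\cdot K/S_i$, where $K=S_1k_2-S_2k_1$ obeys $K\cdot P=0$
and $K^2=-stu$. We can thus fix the phases so that
\begin{equation}
 \ve_i\cdot k_j=-\ve_i\cdot k_l=\frac{\rho}{S_i},\qquad
 e_l\equiv\ve_i\cdot\ve_j,\qquad (e_1,e_2,e_3)=(-1,-1,0).
\end{equation}
The numbers $c_l=e_l/S_l$ satisfy $c_i+c_j=\eta_lS_l/(tu)$ and
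$\sum_lc_l=s/(tu)$.

The Yang--Mills equation gives the colour-ordered two-gluon field
\begin{equation}
 A^{(ij)}=-\left[2(\ve_i\cdot k_j)\ve_j-2(\ve_j\cdot k_i)\ve_i
          +e_l(k_i-k_j)\right]/S_l\,.
\end{equation}
Its field strength is
$F^{(ij)}_{\mu\nu}=(k_i+k_j)_\mu A^{(ij)}_\nu+\ve_{i\mu}\ve_{j\nu}
-(\mu\leftrightarrow\nu)$, and
\begin{equation}
 \label{eq:Fij}
 P^\mu F^{(ij)}_{\mu\nu}\ve_l^\nu=\frac{\rho s}{tu}\,,\qquad
 F^{(ij)}_{\mu\nu}F^{(l)\mu\nu}=2\rho c_l\,.
\end{equation}
The second relation gives $F_{\mu\nu}F^{\mu\nu}=4\rho s/(tu)$, which is the
origin of $\cN_g$.

Put gluon $l$ on one arc and gluons $i,j$ on the other. Let $\ell$ be the
momentum between $i$ and $j$. The denominators $d_0,\dots,d_4$ have momenta
\[
 \ell+k_i+\zeta P,\quad \ell-k_j-\zb P,\quad \ell-k_j,\quad \ell,\quad \ell+k_i\,,
\]
respectively. Equations~(\ref{eq:trace}) and (\ref{eq:Fij}) give
\begin{equation}
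 \label{eq:pent}
 \cN_g\cX_g=\frac{\zeta\zb}{2}\sum_lS_l\int_\ell
 \frac{4\rho s\,d_3/(tu)-W_l}{d_0d_1d_2d_3d_4}+\swap,
\end{equation}
where the pentagon numerator is
\begin{equation}
 W_l=\tr[U_iU_j\slashed\ve_l\slashed P]
    =2\rho(e_i+e_j-e_l)+4S_je_i\,\ell\cdot\ve_i+4S_ie_j\,\ell\cdot\ve_j\,.
\end{equation}
For three equal helicities all $e_l$ and $\sum_lc_l$ vanish, and so does $\cX$.

The numerator is linear in $\ell$, so we may project the polarizations onto the
span of $k_i,k_j,P$. With $x=2\ell\cdot P$ and $Y=S_id_2+S_jd_4+S_ld_3$, this
replaces $2\ell\cdot\ve_{i,j}$ by $\rho(Y\pm S_lx)/(stu)$. We also have
$d_0-d_4=\zeta(x+S_i)$ and $d_2-d_1=\zb(x-S_j)$. Therefore
\begin{equation}
 \frac{tu}{2\rho}\,W_l\;\to\;\eta_jS_j\frac{d_0-d_4}{\zeta}
 -\eta_iS_i\frac{d_2-d_1}{\zb}+\eta_lY\,,
\end{equation}
and only scalar boxes remain. Cancelling $d_0,\dots,d_4$ leaves boxes with the
respective arguments
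\[
 (\zb S_j,S_l;\zeta S_l),\quad(\zeta S_i,S_l;\zb S_l),\quad
 (\zeta S_i,\zeta S_l;\zb S_j),\quad(\zeta S_l,\zb S_l;S_l),\quad
 (\zb S_l,\zb S_j;\zeta S_i).
\]
After adding $\swap$, the third and fifth types combine with the weight
$[(\eta_i-\zb\eta_l)+(\eta_l-\zb\eta_i)]/\zeta=\eta_i+\eta_l$. This vanishes
unless $\{i,l\}=\{1,2\}$. We obtain, for any $m$,
\begin{equation}
 \label{eq:Xexact}
 \begin{split}
 \cX_g={}&\cD(\zeta t,\zeta u;\zb s)
 -\frac12\sum_l\Big(\frac{2s}{S_l}-\eta_l\Big)\cD(\zeta S_l,\zb S_l;S_l)\\
 &+\frac12\sum_{n\neq l}\eta_n\,\cD(\zeta S_n,S_l;\zb S_l)+\swap ,
 \end{split}
\end{equation}
where the last sum runs over ordered pairs.

We now insert Eq.~(\ref{eq:box}). The functions $f$ contribute
\begin{equation}
 \label{eq:fpart}
 -\sum_l\Big(\frac{2s}{S_l}-\eta_l\Big)\big[f(S_l)+\Delta(S_l)\big]+\Delta(s)\,.
\end{equation}
For the functions $\Lambda$ we treat $s,t,u$ as independent negative numbers
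and continue afterwards. Let $\xi=\zeta/\zb$ and
$\Psi(a)=\Li(1-\xi a)+\Li(1-a/\xi)$. The reflection formula for $\Li$ gives
\begin{align}
 \Lambda(\zeta t,\zeta u;\zb s)+\swap&=\Psi\Big(\frac st\Big)+\Psi\Big(\frac su\Big)
   +\ln^2\frac tu+\frac{\pi^2}{3}\,,\\
 \Lambda(\zeta S_n,S_l;\zb S_l)+\swap&=\Psi\Big(\frac{S_l}{S_n}\Big)
   +\ln^2\frac{S_n}{S_l}+\ln(\zeta\zb)\ln\frac{S_n}{S_l}
   +\frac{\ln^2\xi+\pi^2}{2}\,.
\end{align}
The inversion formula gives $\Psi(a)+\Psi(1/a)=-\ln^2a-\ln^2\xi$. All
dilogarithms then cancel in Eq.~(\ref{eq:Xexact}), leaving
$\Lambda_0-(2L_s-L_t-L_u)\ln(\zeta\zb)+\ln^2\xi-\pi^2/3$. Adding
Eq.~(\ref{eq:fpart}),
\begin{equation}
 \label{eq:Xg}
 \cX_g=-\sum_l\Big(\frac{2s}{S_l}-\eta_l\Big)f(S_l)+\Lambda_0
 -2s\sum_l\frac{\Delta(S_l)}{S_l}+\ln^2\xi-\frac{\pi^2}{3}\,.
\end{equation}
Equations~(\ref{eq:Xq}) and (\ref{eq:Xg}) cancel the double logarithms of
Eq.~(\ref{eq:T}), as the power counting requires.

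\subsection{Pairs with physical masses}

Let $n$ be light-like with $n\cdot P=1$ and $n\cdot p_1=\zeta$, and set
$z=n\cdot\ell$. In the $P$-collinear region the hard part is a massless tree
that produces a colour-singlet $t\bar t$ pair with momentum fractions
$z,\bar z$. It conserves chirality, so only the projections $\slashed n$ and
$\slashed n\gamma_5$ occur. The second integrates to zero, because
$n,p_1,p_2$ cannot form a pseudoscalar. With
$S(\ell)=(\slashed\ell-m)^{-1}$, the same kernel $H$ thus appears in
\begin{equation}
 \label{eq:coll}
 \begin{split}
 \cT_{\rm coll}&=\frac1m\int_\ell H(z)\,\tr[\slashed nS(\ell)S(\ell-P)]\,,\\
 \cB_{\rm coll}&=\int_\ell H(z)\,\tr[\slashed nS(\ell)S(\ell-p_1)S(\ell-P)]
 +(1\leftrightarrow2)\,.
 \end{split}
\end{equation}
The substitution $\ell\to P-\ell$ shows that only the part of $H$ that is odd
under $z\leftrightarrow\bar z$ contributes.

We can read off this part from Eq.~(\ref{eq:T}). At leading power, $\cT$
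depends on $M$ only through $\cT_{\rm coll}$, since all other regions are
expanded in $M^2$. The first trace in Eq.~(\ref{eq:coll}) has numerator
$4m(2z-1)$, so
\begin{equation}
 -4\int_0^1dz\,(2z-1)H(z)\,\phi_{M^2}(z)=w\,\tau(M^2)
\end{equation}
for all $M^2$. Expanding in $M^2$ determines all moments of the symmetric
polynomial $z\bar z(2z-1)H$ in the variable $z\bar z$. Hence, for every channel
and helicity,
\begin{equation}
 H(z)=\frac w8\Big(\frac1{\bar z}-\frac1z\Big).
\end{equation}

Let $d_a,d_b,d_c$ be the denominators with momenta $\ell$, $\ell-p_1$,
$\ell-P$. The numerator of the second trace is
\begin{equation}
 \label{eq:num}
 2\left[-\zb d_a+(2z-1)d_b+\zeta d_c+(2z-1)(4m^2-m_h^2)+(z-\zeta)M^2\right].
\end{equation}
By the symmetry just used, $H$ may be replaced by $-w/(4z)$. The first three
terms give bubbles with $z=\zeta+x\zb$, $z=x$ and $z=x\zeta$, where $x$ is the
Feynman parameter. The poles at $z=0$ cancel between the second and third.
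Thus the two-Higgs distribution amplitude vanishes at the endpoints, unlike the
single-Higgs one. In the $\overline{\rm MS}$ convention with scale $\mu_0$,
\begin{equation}
 \label{eq:Bcoll}
 \cB_{\rm coll}=w\Big[-\big(2+\ln\zeta\zb\big)
 \Big(\frac1\epsilon+\ln\frac{\mu_0^2}{m^2}\Big)+\cK\Big],
\end{equation}
where
\begin{equation}
 \label{eq:K}
 \begin{split}
 \cK={}&\tau(M^2)+f(m_h^2)-(8m^2-2m_h^2+M^2)\,C_h\\
 &+\tfrac12\left[(4m^2-m_h^2+\zeta M^2)J(\zeta)-I(\zeta)+\swap\right].
 \end{split}
\end{equation}
The finite integrals in this expression are
\begin{equation}
 \begin{gathered}
 I(\zeta)=\zb\int_0^1\frac{\phi_{m_h^2}(x)\,dx}{\zeta+x\zb}\,,\\
 \{C_h,J(\zeta)\}=-\int_{x_i\geq0}
 \frac{d^3x\;\delta(1-x_1-x_2-x_3)}{m^2-x_2\bar x_2m_h^2-x_1x_3M^2-i0}
 \Big\{1,\frac1{\zeta x_2+x_3}\Big\}.
 \end{gathered}
\end{equation}
For $m_h=M=0$ we have $m^2C_h=-1/2$ and $m^2J=(\ln\zeta)/\zb$, so $\cK$ becomes
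$\cK_0=4+2(\ln\zeta)/\zb+2(\ln\zb)/\zeta$.

It remains to find $m^2\cY$ for the massless pair. It reaches leading power
only where $\cY\sim1/m^2$. This requires three denominators of order $m^2$,
and hence two adjacent Higgs vertices in the $P$-collinear region. Since
$\tr(\slashed\Pi-m)^{-1}=m\,\tr\,G$, the integrand there is that of
$\cT_{\rm coll}$ with one more denominator:
\begin{equation}
 2m^2\cY=2m^2\int_\ell\frac{4(2z-1)H(z)}{d_ad_bd_c}+(1\leftrightarrow2)
 =2m^2w\left[J(\zeta)+J(\zb)-4C_h\right]=w\cK_0\,.
\end{equation}
The massless pair therefore has $\cB=\cT(0)+\cX+w\cK_0$. By
Sec.~\ref{sec:count} and Eq.~(\ref{eq:Bcoll}), restoring the masses adds
$w(\cK-\cK_0)$. The pole cancels in this difference, so ${\cal O}(\epsilon)$
terms of the kernel play no role. This gives our main result, valid at leading
power for any $m$, $m_h$ and $M$:
\begin{equation}
 \label{eq:main}
 \boxed{\begin{aligned}
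 \cB_q&=R_q-\Delta(s)+\cK\,,\\
 \cB_g&=R_g-2s\left[\frac{\Delta(s)}s+\frac{\Delta(t)}t+\frac{\Delta(u)}u\right]
        +\ln^2\frac\zeta\zb-\frac{\pi^2}3+w\,\cK\,.
 \end{aligned}}
\end{equation}
The amplitudes with three equal gluon helicities are power suppressed. Since
$R=-2wL+{\cal O}(1)$ in both cases,
\begin{equation}
 \label{eq:Blog}
 \cB=-w\left(2+\ln\zeta\zb\right)L+{\cal O}(1)\,.
\end{equation}

Let us note three checks.
\begin{itemize}
\item The double logarithms cancel at every angle, although the relative
normalization of $\cT$ and $\cX$ was fixed in the heavy top limit.
\item The coefficient of $\ln m^2$ in Eq.~(\ref{eq:Blog}) comes from $\cT+\cX$.
It agrees with the one in Eq.~(\ref{eq:Bcoll}), which comes from the trace
(\ref{eq:num}).
\item For $|t|\ll|s|$ we find $\cB_g\to(2s/t)\,\cB_q(t)$, as $t$-channel gluon
exchange demands.
\end{itemize}
Section~\ref{sec:finite} checks $\cK$ itself.

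\section{Sensitivity to the self-coupling}
\label{sec:sens}

\subsection{The ratio to single Higgs production}

Ratios of inclusive $hh$ and $h$ cross sections were proposed in
Ref.~\cite{Goertz} to reduce theoretical uncertainties. We compare the two
processes at equal $p_T$ and equal rapidities of the jet and the Higgs system.
The parton densities are then the same at leading power. The additional phase
space is $dM^2d\zeta/(32\pi^2)$, including the symmetry factor, with
$|2\zeta-1|\leq\beta=(1-4m_h^2/M^2)^{1/2}$.

Equation~(\ref{eq:T}) gives $\cT(M^2)/\cT(m_h^2)=1+{\cal O}(L^{-2})$. Together
with Eqs.~(\ref{eq:Tlog}) and (\ref{eq:Blog}), this yields
\begin{equation}
 \label{eq:ratio}
 \frac1{\sigma_{hj}}\frac{d\sigma_{hhj}}{dM^2d\zeta}
 =\frac1{32\pi^2v^2}\left[\kappa^2r^2
 -4c\,\kappa r\,\frac{2+\ln\zeta\zb}{L}+{\cal O}(L^{-2})\right],
\end{equation}
where $c=\sum|\cN|^2w\omega/\sum|\cN|^2\omega^2$, summed over helicities.

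In the quark channels $c=1$. For gluons we have $|\cN_g|^2\propto s^2/(stu)$ and
$w=-s(s^2+t^2+u^2)/(stu)$. Summing over the three choices of $s$ gives
\begin{equation}
 c=\frac{Z-3}{Z-5}\,,\qquad
 Z=\frac{(\hat s^2+\hat t^2+\hat u^2)^3}{2(\hat s\hat t\hat u)^2}\geq27\,.
\end{equation}
The inequality holds because the cubic with roots $\hat s,\hat t,\hat u$ has a
non-negative discriminant. Hence $1\leq c\leq12/11$ for any mixture of
channels. We draw the following conclusions.
\begin{itemize}
\item For $\kappa\neq0$ and any fixed $M$, the cross section becomes
proportional to $\kappa^2$. Its minimum moves to $\kappa=0$ at least as fast as
$1/L$.
\item The limit of the ratio does not involve $m_t$, $\alpha_s$ or the parton
densities. A change of the top mass affects the ratio only at order $L^{-2}$.
\item If an upper cut on $M$ is removed after taking $p_T\to\infty$, then
\begin{equation}
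 \frac{\sigma_{hhj}}{\sigma_{hj}}\to
 \frac{\kappa^2}{32\pi^2v^2}\int_{4m_h^2}^\infty dM^2\beta r^2
 =\frac{9\kappa^2m_h^2}{32\pi^2v^2}\Big(\frac{2\pi}{3\sqrt3}-1\Big)
 \simeq1.5\cdot10^{-3}\,\kappa^2 .
\end{equation}
\item At finite $p_T$ the upper cut is essential. The boxes are not suppressed
by $r$, so wide pairs with $M\sim p_T$ dominate a sample without it.
\end{itemize}

\subsection{Finite recoil}
\label{sec:finite}

A logarithmic limit could set in too slowly to matter. To test this we evaluate
the quark channels exactly at threshold, where $p_1=p_2=p$, $M=2m_h$ and $r=1$.
This is a special case of the amplitudes of Ref.~\cite{CDE}, but it follows
quickly from Eq.~(\ref{eq:split}).

All momenta lie in the plane spanned by $k$ and the virtual gluon momentum $q$.
The trace over the two gluon vertices is $\cN_qW$, with
$W=4\ell_\perp^2/(d-2)-k\cdot q$. In $\cX$ it is multiplied by $m_h^2/2$. The
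two orderings in which Higgs and gluon vertices alternate each receive the
additional numerator $(p\cdot k)(p\cdot q)=(M^4-s^2)/16$. If $d_b$ now denotes
the denominator with momentum $\ell+b$, then
\begin{equation}
 d_0-2d_p+d_{2p}=2m_h^2\,,\qquad d_0-d_p-d_{p+k}+d_{2p+k}=s/2\,.
\end{equation}
These identities reduce all boxes to three triangles. With $s'=s/2-m_h^2$, their
invariants are $(m_h^2,0,s')$, $(M^2,0,s)$ and $(m_h^2,s',s)$. We denote the
scalar integrals by $C_k,C_P,C_q$, and the integrals with numerator $W$ by
$E_k,E_P,E_q$. In Passarino--Veltman notation $E=4C_{00}-k\cdot q\,C_0$. The
four adjacent orderings, the two alternating orderings and the seagull give
\begin{align}
 \cY&=\frac2{m_h^2}(E_k-2E_P+E_q)+\frac8s(E_k-E_q)-4C_h\,,\\
 \cB_q&=\cT_q+\Big(2m^2+\frac{m_h^2}2\Big)\cY+\frac{M^4-s^2}{2s}(C_k-C_q)\,,
 \label{eq:thr}
\end{align}
where $\cT_q=2E_P-2B_0(M^2)$.

For large $|s|$ the $C_{00}$ terms cancel, and
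\begin{equation}
 sC_k\to2\big[f(\tfrac s2)-f(m_h^2)\big],\quad
 sC_P\to f(s)-f(M^2),\quad
 sC_q\to2\big[f(s)-f(\tfrac s2)-I(\tfrac12)\big].
\end{equation}
The first denominator identity also gives
$m_h^2J(\frac12)=f(M^2)-f(m_h^2)-I(\frac12)$. Thus
$\cY\to2J(\frac12)-4C_h$, and Eq.~(\ref{eq:thr}) reproduces
Eq.~(\ref{eq:main}), including $\cK$, without an expansion by regions.

\begin{table}[t]
\begin{tabular}{l|rrrr}
\hline
$\sqrt{-\hat t}$ [TeV] & 0 & 0.5 & 1 & 2\\
\hline
$\cT_q$ & 0.81 & 2.43 & 4.62 & 8.22\\
$\cB_q$ & $-0.89$ & $-1.35$ & $-1.1$ & $-0.8$\\
$\kappa_0=-\cB_q/\cT_q$ & 1.09 & 0.56 & 0.24 & 0.09\\
\hline
\end{tabular}
\caption{\label{tab:thr} The $qg\to hhq$ amplitudes of Eq.~(\ref{eq:thr}) at the
dihiggs threshold, for $m_t=172.5$~GeV and $m_h=125$~GeV. The cross section is
proportional to $(\kappa-\kappa_0)^2$.}
\end{table}

Table~\ref{tab:thr} shows the approach to the limit. The entries at $\hat t=0$
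agree with the $gg\to hh$ amplitude of Ref.~\cite{GvdB} and display the
familiar threshold cancellation. At $\sqrt{-\hat t}=0.5$~TeV, which corresponds
to $p_T\simeq350$~GeV for central scattering, the triangle is almost twice the
box. At 1~TeV it is four times the box.

Power corrections remain important for the small box amplitude itself. At
2~TeV the leading-power values are $\cT_q=8.6$ and $\cB_q=+0.6$, so they
describe the total amplitude at $\kappa=1$ only to about 25\%. For
$gg\to hhg$ at threshold, $90^\circ$ and $p_T=3$~TeV, Eqs.~(\ref{eq:T}) and
(\ref{eq:main}) with $\tau=0.40$ and $\cK=-1.92$ give
$d\hat\sigma\propto\kappa^2+0.08\kappa+0.02$. We expect the omitted power
corrections to be comparable to the two small coefficients.

\subsection{More than two Higgs bosons}

Consider any number of collinear Higgs bosons with fixed invariant masses and
energy fractions. In each graph, $N$ Yukawa vertices connect the loop to Higgs
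trees. For $N=2$, unequal virtualities do not change the bubble terms in
Eq.~(\ref{eq:num}), so there is again a single logarithm.

For $N\geq3$ only the $P$-collinear region is of order $1/Q$. Its distribution
in $z$ has mass dimension $2-N$ and is ultraviolet finite. For $z\to0$ we take
the pole of the line carrying $z$. This gives a Jacobian $1/z$ and sets the
component of $\ell$ along $n$ to order $1/z$. The other denominators give
$z^N$. Since $\slashed n^2=0$, the numerator is at most
$z^{-\lfloor N/2\rfloor}$. The distribution therefore vanishes at least like
$z^{\lceil N/2\rceil-1}$, its convolution with $H$ converges, and there is no
logarithm.

The double logarithm thus multiplies only the tree-level current of the Higgs
potential. For three Higgs bosons with pair masses $M_{ij}$,
\begin{equation}
 \frac{A_{hhhj}}{A_{hj}}=\frac{r(M^2)}{v^2}
 \Big[\kappa_4+\kappa^2\sum_{i<j}r(M_{ij}^2)\Big]+{\cal O}(1/L)\,.
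\end{equation}

\section{Summary}
\label{sec:sum}

We have derived the top-loop amplitudes for a Higgs pair recoiling against a
hard jet, at leading power and for all channels and helicities. The
self-coupling amplitude is enhanced by soft top quarks, which the boxes and
pentagons lack. Recoil combined with an upper cut on the dihiggs mass therefore
isolates the self-coupling. The limit $d\ln\sigma/d\ln\kappa=2$ compares with
$-0.7$ and $-0.3$ in the samples of Refs.~\cite{DES,Banerjee}. Normalized to
$h+$jet production, the rate becomes a tree-level probe of the Higgs potential.
At threshold in the $qg$ channel, the hierarchy is already reversed for jets of
a few hundred GeV.

These results hold for gluon fusion at leading order in $\alpha_s$. At higher
orders Higgs bosons can be radiated inside a jet, as in single Higgs
production~\cite{BZ}, and we expect that the pair will have to be isolated.
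The rates at large recoil are small, so the natural application is a 100~TeV
collider. We have not studied backgrounds, and we do not claim to improve the
projected precision of Ref.~\cite{hllhc}.

\begin{thebibliography}{99}
\bibitem{comb} ATLAS and CMS Collaborations, arXiv:2602.23991.
\bibitem{hllhc} ATLAS and CMS Collaborations, arXiv:2504.00672.
\bibitem{GvdB} E.~W.~N.~Glover and J.~J.~van der Bij,
Nucl.\ Phys.\ B {\bf 309} (1988) 282.
\bibitem{DES} M.~J.~Dolan, C.~Englert and M.~Spannowsky, arXiv:1206.5001.
\bibitem{Banerjee} S.~Banerjee, C.~Englert, M.~L.~Mangano, M.~Selvaggi and
M.~Spannowsky, arXiv:1802.01607.
\bibitem{Chai} K.~Chai, J.-H.~Yu and H.~Zhang, arXiv:2210.14929.
\bibitem{CDE} J.~M.~Campbell, G.~De Laurentis and R.~K.~Ellis, arXiv:2408.12686.
\bibitem{BZZ} E.~Braaten, H.~Zhang and J.-W.~Zhang, arXiv:1704.06620.
\bibitem{Diehl} M.~Diehl, T.~Gousset, B.~Pire and O.~Teryaev, hep-ph/9805380.
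\bibitem{ElBeiyad} M.~El Beiyad, B.~Pire, L.~Szymanowski and S.~Wallon,
arXiv:0806.1375.
\bibitem{JJSU} S.~Jaskiewicz, S.~Jones, R.~Szafron and Y.~Ulrich,
arXiv:2501.00587.
\bibitem{EHSV} R.~K.~Ellis, I.~Hinchliffe, M.~Soldate and J.~J.~van der Bij,
Nucl.\ Phys.\ B {\bf 297} (1988) 221.
\bibitem{BG} U.~Baur and E.~W.~N.~Glover, Nucl.\ Phys.\ B {\bf 339} (1990) 38.
\bibitem{Morgan} A.~G.~Morgan, Phys.\ Lett.\ B {\bf 351} (1995) 249.
\bibitem{SVVZ} M.~A.~Shifman, A.~I.~Vainshtein, M.~B.~Voloshin and
V.~I.~Zakharov, Sov.\ J.\ Nucl.\ Phys.\ {\bf 30} (1979) 711.
\bibitem{BS} M.~Beneke and V.~A.~Smirnov, Nucl.\ Phys.\ B {\bf 522} (1998) 321.
\bibitem{BDK} Z.~Bern, L.~Dixon and D.~A.~Kosower,
Phys.\ Lett.\ B {\bf 302} (1993) 299; Nucl.\ Phys.\ B {\bf 412} (1994) 751.
\bibitem{Goertz} F.~Goertz, A.~Papaefstathiou, L.~L.~Yang and J.~Zurita,
arXiv:1301.3492.
\bibitem{BZ} E.~Braaten and H.~Zhang, arXiv:1510.01686.
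\end{thebibliography}

\end{document}
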